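\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\def\ep{\varepsilon}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\HH{{\mathcal H}}
\def\LL{{\mathbf L}}
\begin{document}
\title[Sharp Diagonal Restriction Estimates]
{Sharp Diagonal Restriction Estimates for\\ Complex Balls and Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Restriction to the diagonal is shown to be a contraction on the Hardy and
weighted Bergman spaces $A^p$ of a product of complex balls exactly when
$p\ge2$, for all dimensions and all standard weights, and the extremals are
determined. The corresponding sharp $L^p$ inequality is obtained for the Cartan
projection of every compact connected Lie group.
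\end{abstract}
\maketitle

Restriction of a holomorphic function to the diagonal of a product domain is the
linear operation behind multiplication in Hardy and Bergman spaces. In
representation theory the same operation is the projection of a tensor product
onto its leading component. Its exact norm matters whenever an estimate has to be
iterated over many variables, or differentiated in the exponent to give an entropy
inequality. For $p=2$ the norm is determined by a product of reproducing kernels,
and even exponents follow by taking powers. For other exponents $f^{p/2}$ branches
along the zeros of $f$, and in several variables the zeros cannot be divided out.
Brevig, G\'omez-Serrano, Ortega-Cerd\`a and Seip \cite{BGOS} recently overcame this
obstacle for the Hardy space of the polydisc. Here the contractivity problem is
solved for arbitrary standard weights on products of balls of any dimension, and the
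sharp inequality for $p\ge 2$ is proved on flag manifolds of any rank. Both results
come from stronger statements about the mean of $|f|^p$ over a single group orbit.

Let $\B$ be the unit ball in $\C^n$ and $\D$ the unit disc. For $\alpha>n$, let
$\mu_\alpha$ be the probability measure on $\B$ with density proportional to
$(1-|z|^2)^{\alpha-n-1}$. Let $\mu_n$ be normalized surface measure on
$\partial\B$, which is the weak limit of $\mu_\alpha$ as $\alpha\downarrow n$. For
$\alpha_1,\ldots,\alpha_m\ge n$ and $0<p<\infty$, the space
$A^p(\alpha_1,\ldots,\alpha_m)$ consists of the holomorphic functions on $\B^m$ with
$$\|f\|^p=\sup_{0<r<1}\int|f(rz_1,\ldots,rz_m)|^p\,
d\mu_{\alpha_1}(z_1)\cdots d\mu_{\alpha_m}(z_m)<\infty\ .$$
The value $\alpha_k=n$ gives a Hardy norm in the $k$th variable. As usual,
polynomials are dense, norm convergence implies locally uniform convergence, and
$A^2(\alpha)$ has reproducing kernel $(1-\langle z,w\rangle)^{-\alpha}$ (see
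\cite{Rudin69}, \cite{Zhu} for background). Inner products are linear in the first
entry. Put $\gamma=\sum\alpha_k$ and
\begin{gather*}
Df(z)=f(z,\ldots,z)\ ,\\
E\varphi(z_1,\ldots,z_m)=\frac{\Gamma(\gamma)}{\prod\Gamma(\alpha_k)}
\int\varphi\Big(\sum t_kz_k\Big)\prod t_k^{\alpha_k-1}\,dt_1\cdots dt_{m-1}\ ,
\end{gather*}
where the integral is over the simplex $t_k\ge0$, $\sum t_k=1$. The problem is to
decide when $D$ maps $A^p(\alpha_1,\ldots,\alpha_m)$ contractively into
$A^p(\gamma)$. Duality settles the Hilbert space case.

\begin{lem}\label{lem1}
$E$ is an isometry of $A^2(\gamma)$ into $A^2(\alpha_1,\ldots,\alpha_m)$, and
$E^*=D$. Hence $\|Df\|\le\|f\|$ for $p=2$, with equality exactly on the range of $E$.
\end{lem}

\begin{proof}
Let $K_a(z)=(1-\langle z,a\rangle)^{-\gamma}$. By Dirichlet's integral,
$EK_a=\prod(1-\langle z_k,a\rangle)^{-\alpha_k}$, which is the reproducing kernel
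at $(a,\ldots,a)$. Thus $\langle f,EK_a\rangle=Df(a)$, and in particular
$\langle EK_b,EK_a\rangle=\langle K_b,K_a\rangle$. The $K_a$ span a dense subspace.
\end{proof}

\begin{rems}
(1)~Lemma~\ref{lem1} is an instance of Aronszajn's theorem on products of kernels
\cite{Aronszajn}. For the bidisc see Rudin \cite[Exercise 3.4.4(e)]{Rudin69}, and
for this duality argument applied to general diagonal traces see Beckner
\cite{Beckner}.
(2)~Boundedness of $D$ on the Hardy space of the bidisc for all $p>0$ is due to
Duren and Shields \cite{DS} and to Horowitz and Oberlin \cite{HO}. On that space
$z_1+z_2$ shows that the norm exceeds one for $p<2$ \cite[Lemma 21]{BBHOP}.
(3)~The theorem of \cite{BGOS} is the case $n=1$, $\alpha_1=\cdots=\alpha_m=1$,
$p\ge2$, with the cases of equality. Its proof also covers the pairs of weights
$(k,1)$ with $k$ an integer. The deficit is expressed by Green's formula as an
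integral of $L\bar L|f|^p$ for a second-order operator $L$, and that formula uses
the Poisson kernel in a variable which lies on the unit circle.
(4)~For product functions $f_1(z_1)\cdots f_m(z_m)$ the Hilbert space inequalities
were developed by Burbea \cite{Burbea}. For arbitrary exponents on the disc see
Wang and Zeng \cite{WZ} and the work of Dai described there.
(5)~For compact groups, the Cartan projection in $L^2$ underlies Sugita's
inequalities for even moments of coherent state transforms \cite{Sugita}.
\end{rems}

The condition $p\ge2$ enters through the next lemma. For a differential operator
$L$ in the holomorphic derivatives with holomorphic coefficients, write
$\bar Lu=\overline{L\bar u}$. Then $L\bar L|v|^2=|Lv|^2$ for holomorphic $v$.

\begin{lem}\label{lem2}
If $L$ has order at most two, $F$ is a holomorphic map into $\C^J\setminus\{0\}$ and
$p\ge2$, then $L\bar L|F|^p\ge0$.
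\end{lem}

\begin{proof}
Fix a point $z_0$ and put $s=p/2$. After a unitary change of coordinates in $\C^J$,
$F=F_1\cdot(1,h)$ near $z_0$, with $F_1(z_0)\ne0$ and $h(z_0)=0$. For a branch $v$
of $F_1^s$,
$$|F|^p=|v|^2+s\sum_i|vh_i|^2+\frac{s(s-1)}2\sum_{i,j}|vh_ih_j|^2+O(|z-z_0|^6)\ .$$
The remainder is smooth, so $L\bar L$ applied to it vanishes at $z_0$. The other
terms give non-negative contributions.
\end{proof}

\noindent
For $F=(f,\sqrt\ep\,)$ and a particular operator on the bidisc, this is Lemma~2.3 of
\cite{BGOS}.

For the compact setting, let $K$ be a compact connected Lie group with Haar
probability measure $dk$. Fix an invariant inner product on its Lie algebra, a
maximal torus, and a system of positive roots with half sum $\rho$. Denote by
$V_\lambda$ the irreducible unitary representation with highest weight $\lambda$,
and by $e_\lambda$ a unit highest weight vector. Weyl's dimension polynomial
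$$d(\lambda)=\prod_{\theta>0}\frac{\langle\lambda+\rho,\theta\rangle}
{\langle\rho,\theta\rangle}$$
will also be evaluated at non-integral weights. Observe that
\begin{equation}\label{dim}
\int_K|\langle ke_\lambda,e_\lambda\rangle|^{2\sigma}\,dk
=\frac1{d(\sigma\lambda)}\ ,\qquad\sigma>0\ .
\end{equation}
For integer $\sigma$ this is Schur orthogonality for $e_\lambda^{\otimes\sigma}$.
Both sides are bounded and holomorphic for $\operatorname{Re}\sigma>0$, so they are
determined by their values at the integers.

\begin{thm}[diagonal restriction on balls]\label{thm1}
Let $n\ge1$, $m\ge2$, $\alpha_k\ge n$ and $\gamma=\sum\alpha_k$. The inequality
\begin{equation}\label{main}
\|Df\|_{A^p(\gamma)}\le\|f\|_{A^p(\alpha_1,\ldots,\alpha_m)}
\end{equation}
holds for all $f$ when $2\le p<\infty$. For each $0<p<2$ it fails for some
polynomial of degree one. For $p>2$ the non-zero extremals are exactly the functions
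$f=(E\varphi)^{2/p}$, where $\varphi\in A^2(\gamma)$ and $E\varphi$ has no zeros in
$\B^m$.
\end{thm}

\begin{thm}[Cartan projection]\label{thm2}
Let $\lambda=\lambda_1+\cdots+\lambda_m$,
$\psi\in V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_m}$ and
$$F(k_1,\ldots,k_m)
=\langle k_1e_{\lambda_1}\otimes\cdots\otimes k_me_{\lambda_m},\psi\rangle\ .$$
Then for $2\le p<\infty$
\begin{gather}
\int_K|F(k,\ldots,k)|^p\,dk\le C_p\int_{K^m}|F(k_1,\ldots,k_m)|^p\,
dk_1\cdots dk_m\ ,\label{cartan}\\
C_p=\frac{d(p\lambda_1/2)\cdots d(p\lambda_m/2)}{d(p\lambda/2)}\ .\notag
\end{gather}
The constant $C_p$ is sharp and is attained for
$\psi=e_{\lambda_1}\otimes\cdots\otimes e_{\lambda_m}$.
\end{thm}

\begin{rem}
When $p$ is not an even integer, \eqref{main} appears to be new already for the
unweighted Bergman space of the bidisc and for the Hardy space of $\B\times\B$ with
$n\ge2$. The same is true of \eqref{cartan} for $K=SU(2)$ with general weights.
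\end{rem}

Theorem~\ref{thm1} will follow from a monotonicity property in two variables, with
weights $\alpha,\beta\ge n$ and $\gamma=\alpha+\beta$. The unimodular group
$G=SU(n,1)$ acts on $\B$ by fractional linear maps. The denominator of $g$ has the
form $j_g(z)=j_g(0)(1-\langle z,a_g\rangle)$ with $a_g\in\B$, and
$1-|gz|^2=|j_g(z)|^{-2}(1-|z|^2)$. Haar measure projects under $g\mapsto g0$ to the
invariant measure $d\tau=(1-|z|^2)^{-n-1}dz$. The orbits of $G$ on $\B\times\B$ are
the level sets of
$$x(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)}-1\ ,$$
an increasing function of the hyperbolic distance. For $u$ continuous on
$\overline\B\times\overline\B$ and $x=x(z,w)$, define
$$\Phi_u(x)=\int_Gu(gz,gw)\,(1-|gz|^2)^\alpha(1-|gw|^2)^\beta\,dg\ ,\qquad
M_u=\Phi_u/\Phi_1\ .$$
The integral converges because $\gamma>n$, and
\begin{equation}\label{M0}
M_u(0)=\int_\B u(z,z)\,d\mu_\gamma(z)\ .
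\end{equation}

\begin{thm}[monotonicity in the distance]\label{thm3}
Let $f$ be a holomorphic polynomial on $\C^n\times\C^n$, $p\ge2$, $\ep\ge0$ and
$u=(|f|^2+\ep)^{p/2}$. Then $M_u$ is non-decreasing on $[0,\infty)$.
\end{thm}

\begin{proof}
By dominated convergence it suffices to take $\ep>0$. Identify $\D$ with the first
coordinate disc of $\B$. For $\zeta,\eta\in\D$ put
\begin{gather*}
h=(1-|\zeta|^2)^\alpha(1-|\eta|^2)^\beta\ ,\qquad
x=x(\zeta,\eta)=\frac{|\zeta-\eta|^2}{(1-|\zeta|^2)(1-|\eta|^2)}\ ,\\
u_g(\zeta,\eta)=u(g\zeta,g\eta)\,|j_g(\zeta)|^{-2\alpha}|j_g(\eta)|^{-2\beta}\ .
\end{gather*}
Then
\begin{equation}\label{avg}
h^{-1}\Phi_u(x)=\int_Gu_g(\zeta,\eta)\,dg\ .
\end{equation}
On a compact subset of $\D^2$ each derivative of $u_g$ is bounded by a constant
times $|j_g(0)|^{-2\gamma}=(1-|g0|^2)^\gamma$, which is integrable on $G$. So
\eqref{avg} is smooth on $\D^2$ and may be differentiated under the integral sign.
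The same holds with $u$ replaced by $1$.

Consider the Euler-Poisson-Darboux operator
$$L=-(\zeta-\eta)^2\partial_\zeta\partial_\eta
+(\zeta-\eta)(\beta\,\partial_\zeta-\alpha\,\partial_\eta)\ .$$
For $v=(\zeta-\eta)^k(1-a\zeta)^{-\alpha-k}(1-b\eta)^{-\beta-k}$, logarithmic
differentiation gives
\begin{equation}\label{calc}
Lv=\bigg[k(k+\gamma-1)+(k+\alpha)(k+\beta)
\frac{(\zeta-\eta)(a-b)}{(1-a\zeta)(1-b\eta)}\bigg]v\ .
\end{equation}
Since $L$ treats antiholomorphic variables as constants, one may take
$a=\bar\zeta$, $b=\bar\eta$ and multiply by $(\bar\zeta-\bar\eta)^k$. Together with
its complex conjugate, this shows for $\varphi(x)=x^k$ that
\begin{gather}
L\big[h^{-1}\varphi(x)\big]=\bar L\big[h^{-1}\varphi(x)\big]
=h^{-1}(\HH\varphi)(x)\ ,\label{radial}\\
\HH\varphi=x^{2-\gamma}\big(x^\gamma(1+x)\varphi'\big)'+\alpha\beta x\varphi\ .\notag
\end{gather}
At a point with $x>0$, each term of \eqref{radial} is a linear expression in
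$\varphi,\varphi',\varphi''$. Hence the cases $k=0,1,2$ prove \eqref{radial} for
every smooth $\varphi$ on $(0,\infty)$.

By \eqref{calc} with $k=0$ and $a=b$, the operator $L$ annihilates
$j_g(\zeta)^{-\alpha}j_g(\eta)^{-\beta}$. Also $u_g=|F|^p$ for the non-vanishing
holomorphic map
$$F=j_g(\zeta)^{-2\alpha/p}j_g(\eta)^{-2\beta/p}
\big(f(g\zeta,g\eta),\sqrt\ep\,\big)\ .$$
Therefore \eqref{avg}, \eqref{radial} and Lemma~\ref{lem2} give
\begin{equation}\label{square}
\HH\Phi_1=0\ ,\qquad \HH^2\Phi_u(x)=h\int_GL\bar Lu_g(\zeta,\eta)\,dg\ge0\ .
\end{equation}

Call $\varphi$ admissible if $h^{-1}\varphi(x)$ is smooth on $\D^2$. Restriction to
$\eta=0$ and real $\zeta$ shows that such a $\varphi$ is continuous at $0$, with
$\varphi'=O(x^{-1/2})$. By \eqref{radial}, $\HH\varphi$ is again admissible. Moreover
$\HH\varphi(0)=0$, because the coefficients of $L$ vanish on the diagonal. With
$Q=x^\gamma(1+x)\Phi_1^2$, the equation $\HH\Phi_1=0$ implies
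$$\big(Q\,(\varphi/\Phi_1)'\big)'=x^{\gamma-2}\,\Phi_1\,\HH\varphi\ ,$$
and $Q\,(\varphi/\Phi_1)'\to0$ as $x\to0$. Integrating twice, one finds that every
admissible $\varphi$ with $\HH\varphi\ge0$ satisfies
\begin{gather}
\frac{\varphi(x)}{\Phi_1(x)}-\frac{\varphi(0)}{\Phi_1(0)}
=\int_0^xR(x,t)\,\frac{\HH\varphi(t)}{\Phi_1(t)}\,dt\ ,\label{volterra}\\
R(x,t)=t^{\gamma-2}\Phi_1(t)^2\int_t^x\frac{dy}{Q(y)}\ .\notag
\end{gather}
For $0<t<x$ the kernel $R$ is positive and increases with $x$. Apply
\eqref{volterra} first to $\varphi=\HH\Phi_u$, which vanishes at $0$, to get
$\HH\Phi_u\ge0$. Then apply it to $\varphi=\Phi_u$:
\begin{equation}\label{twice}
M_u(x)-M_u(0)=\int_0^xR(x,y)\int_0^yR(y,t)\,
\frac{\HH^2\Phi_u(t)}{\Phi_1(t)}\,dt\,dy\ .
\end{equation}
By \eqref{square} the right-hand side is non-decreasing in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
{\em The inequality.} Let $m=2$, let $u$ be as in Theorem~\ref{thm3}, and assume
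first that $\alpha,\beta>n$. For $H\ge0$, invariance of $\tau$ gives
$$\iint H\,d\tau\,d\tau=\int_\B\int_GH(g0,gw)\,dg\,d\tau(w)\ .$$
Take $H$ to be $(1-|z|^2)^\alpha(1-|w|^2)^\beta$ multiplied by either $u(z,w)$ or
$M_u(x(z,w))$. The inner integral is $\Phi_u(x(0,w))$ in both cases, so
$$\iint u\,d\mu_\alpha\,d\mu_\beta=\iint M_u(x(z,w))\,d\mu_\alpha\,d\mu_\beta\ .$$
Let $O$ be the relatively open subset of $\overline\B\times\overline\B$ where
$|1-\langle z,w\rangle|^2>2(1-|z|^2)(1-|w|^2)$. In the interior this means $x>1$. By
Theorem~\ref{thm3} and \eqref{M0},
\begin{equation}\label{deficit}
\iint u\,d\mu_\alpha\,d\mu_\beta-\int u(z,z)\,d\mu_\gamma
\ge(\mu_\alpha\times\mu_\beta)(O)\,\big[M_u(1)-M_u(0)\big]\ge0\ .
\end{equation}

This remains true when $\alpha$ or $\beta$ equals $n$. To see it, use the weights
$\alpha+t$, $\beta+t$ and let $t\downarrow0$. The left-hand side converges by weak
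convergence of the measures, the measure of the open set $O$ is lower
semicontinuous, and $M_u$ converges by dominated convergence. In all cases
$(\mu_\alpha\times\mu_\beta)(O)>0$.

With $\ep=0$, \eqref{deficit} proves \eqref{main} for polynomials when $m=2$. For
larger $m$, apply this in the first two variables and integrate over the others. The
weights become $\alpha_1+\alpha_2,\alpha_3,\ldots,\alpha_m$, and induction applies.
Density of the polynomials gives \eqref{main} in general.

\smallskip
{\em Failure for $p<2$.} Let $X_1,\ldots,X_m$ and $X$ be the first coordinates of
independent random points with laws $\mu_{\alpha_1},\ldots,\mu_{\alpha_m}$ and
$\mu_\gamma$. Put $T=\sum\alpha_kX_k$ and $T'=\gamma X$. Regard $T-c$, for $c\in\C$,
as a polynomial $f$ on $\B^m$. Then
$$\|f\|^p-\|Df\|^p={\mathbb E}|T-c|^p-{\mathbb E}|T'-c|^p=:V(c)\ .$$
Both $T$ and $T'$ are bounded, with rotation invariant laws. The reproducing kernel
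shows that ${\mathbb E}|X|^{2j}=j!\,\Gamma(\gamma)/\Gamma(\gamma+j)$, and likewise
for $X_k$. Hence ${\mathbb E}|T|^2={\mathbb E}|T'|^2=\gamma$, while
$$b:={\mathbb E}|T|^4-{\mathbb E}|T'|^4
=\frac{2\gamma^2}{\gamma+1}-\sum_k\frac{2\alpha_k^2}{\alpha_k+1}>0\ .$$
The binomial expansion gives
$$V(c)=b\binom{p/2}{2}^2|c|^{p-4}+O(|c|^{p-6})\quad\text{ as }\ |c|\to\infty\ .$$
So for $0<p<2$ the function $V$ is integrable on $\C$ and positive near infinity.

Now $V=|\cdot|^p*\nu$, where $\nu$ is the difference of the two laws. All moments of
$\nu$ of order at most three vanish, so $\widehat\nu(\xi)=O(|\xi|^4)$. For
$\xi\ne0$, $\widehat V(\xi)$ is a constant multiple of
$|\xi|^{-2-p}\widehat\nu(\xi)$, and this tends to zero with $\xi$. Since
$\widehat V$ is continuous, $\int V=0$. Thus $V(c)<0$ for some $c$.

\smallskip
{\em An equation for extremals.} Let $s=p/2>1$, and again begin with $m=2$. With
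$\delta=z-w$, define on $\B\times\B$
\begin{gather*}
\LL=-\sum_{i,j}\delta_i\delta_j\,\partial_{z_i}\partial_{w_j}
+\beta\,\delta\cdot\partial_z-\alpha\,\delta\cdot\partial_w\ ,\\
q_f=f\,\LL f-(s-1)(\delta\cdot\partial_zf)(\delta\cdot\partial_wf)\ .
\end{gather*}
Then $\LL f^s=sf^{s-2}q_f$ for any local branch of $f^s$.

When $z$ and $w$ are confined to one affinely parametrized complex line, $\LL$
becomes $L$. Also $L$ commutes with
$$v\longmapsto v(\phi(\zeta),\phi(\eta))\,\phi'(\zeta)^{\alpha/2}\phi'(\eta)^{\beta/2}$$
for every M\"obius map $\phi$. This is clear for affine maps. For inversion it is
enough to check it on monomials, where it follows from
$$L(\zeta^a\eta^b)=\big[b(a+\alpha)(1-\zeta/\eta)+a(b+\beta)(1-\eta/\zeta)\big]
\zeta^a\eta^b\ .$$
For $g\in G$ the vector $g\zeta-g0$ is a fixed vector times
$\phi(\zeta)=\zeta/j_g(\zeta)$, and $\phi'=j_g(0)j_g^{-2}$. Consequently, wherever
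$f(g\zeta,g\eta)\ne0$,
\begin{equation}\label{covar}
L\bar L\big(|f|^p\big)_g(\zeta,\eta)=|(\LL f^s)(g\zeta,g\eta)|^2\,
|j_g(\zeta)|^{-2\alpha}|j_g(\eta)|^{-2\beta}\ .
\end{equation}

Suppose that $f\not\equiv0$ is extremal. Choose polynomials $f_k\to f$ in norm and
put $u_k=(|f_k|^2+1/k)^{p/2}$. By \eqref{deficit}, $M_{u_k}(1)-M_{u_k}(0)\to0$.
Insert \eqref{square}, with $\eta=0$ and $\zeta>0$, into \eqref{twice}. The
integrands are non-negative, and $u_k\to|f|^p$ with all derivatives, locally
uniformly on $\{f\ne0\}$. Fatou's lemma, \eqref{covar} and continuity show that
$q_f=0$ on the open set where $f\ne0$ and $0<x(z,w)<1$. Since $q_f$ is holomorphic,
$q_f\equiv0$.

For $m>2$ the same equation holds in each pair of variables, say the first two.
Denote the remaining variables by $\xi$ and their product measure by $\mu'$. If
polynomials $f_k$ converge to an extremal $f$, then the slices
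$f_k(\cdot,\cdot,\xi)$ converge in $L^p(\mu';A^p(\alpha_1,\alpha_2))$ to a family
$f_\xi$. The deficit in the first step of the induction above tends to zero. So
almost every $f_\xi$ is extremal, and $q_{f_\xi}\equiv0$. For fixed $z,w$ the map
$v\mapsto q_v(z,w)$ is a continuous quadratic form on $A^p(\alpha_1,\alpha_2)$.
Therefore the polynomials $q_{f_k}(z,w,\cdot)$ tend to zero in $L^{p/2}(\mu')$, and
hence pointwise in $\B^{m-2}$. Thus $q_f\equiv0$.

\smallskip
{\em Extremals have no zeros.} The claim to be proved is that a holomorphic function
$f$ on $\B\times\B$ with $q_f\equiv0$ and $Df\not\equiv0$ has no zeros.

Take $n=1$ first. If $f$ has zeros, then its zero set has a smooth point off the
diagonal. Near that point $f=v^k$ with $dv\ne0$, and $Lv^{ks}=0$ reads
$$v\,Lv=(ks-1)(\zeta-\eta)^2\,\partial_\zeta v\,\partial_\eta v\ .$$
Since $ks>1$, one of the two partial derivatives vanishes identically along the
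curve $v=0$. By symmetry one may assume that the curve lies in a line $\zeta=a$.
Then $f=(\zeta-a)^kf_1$ on $\D^2$, with $\varphi=f_1(a,\cdot)\not\equiv0$. Divide the
equation $Lf^s=0$ by $(\zeta-a)^{ks-1}$ and let $\zeta\to a$ to obtain
$$s(a-\eta)\varphi'(\eta)=\beta\varphi(\eta)\ .$$
If $\varphi$ vanishes to order $j\ge0$ at $a$, this forces $-sj=\beta$, which is
impossible.

For general $n$, let $f(z,w)=0$ and restrict to a complex line through $z$ and $w$.
By the case $n=1$, $Df$ vanishes on that line, so $Df(z)=Df(w)=0$. The zero set of
$f$ then has codimension at least two, and so it is empty. This proves the claim.

The argument now ends as in \cite{BGOS}. If a non-zero extremal $f$ vanishes at
$(z_1,\ldots,z_m)$, the claim gives $f(w,w,z_3,\ldots,z_m)=0$ for all $w$. Repeating
this in the pairs $(2,3),\ldots,(m-1,m)$ gives $Df\equiv0$, contrary to
$\|Df\|=\|f\|>0$. So $f$ has no zeros. For any zero-free $f$ the power $f^{p/2}$ is
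holomorphic, and equality in \eqref{main} for $f$ is the same as equality in
Lemma~\ref{lem1} for $f^{p/2}$.
\end{proof}

On a flag manifold of higher rank, the relative position of two points involves
several parameters, and there is no ordinary differential equation to integrate. The
two integrations in \eqref{twice} can be replaced by two applications of the maximum
principle. This gives a general result in which no product structure is needed.

Let $K_\C$ be the complexification of $K$, and let $B$ be the Borel subgroup
determined by the positive roots. Let $W$ be a finite-dimensional unitary
representation of $K$, extended to $K_\C$.

\begin{thm}[orbit averages]\label{thm4}
Let $Y\subset W$ be a closed algebraic cone invariant under $K_\C$. Assume that $Y$
contains exactly one $B$-stable line, spanned by a unit vector $e$ of weight
$\lambda$. Let $f$ be a homogeneous holomorphic polynomial on $W$ of degree
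$\ell\ge1$, let $p\ge2$, and put $\sigma=\ell p/2$. Then for every $v\in Y$
\begin{equation}\label{orbit}
\int_K|f(kv)|^p\,dk\ \ge\ d(\sigma\lambda)\int_K|f(ke)|^p\,dk\
\int_K|\langle kv,e\rangle|^{2\sigma}\,dk\ .
\end{equation}
Equality holds for all $v$ when $f=\langle\,\cdot\,,e\rangle^\ell$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{dim}. By Borel's fixed point theorem
\cite[Theorem 10.4]{Borel}, a connected solvable algebraic group acting on a
non-empty projective variety has a fixed point. Hence for every non-zero $v\in Y$,
the closure of $K_\C[v]$ in the projective space of $W$ contains $[e]$. (The Zariski
and ordinary closures of an orbit agree.) Put
$$N_0(v)=\int_K|\langle kv,e\rangle|^{2\sigma}\,dk\ .$$
This function is $C^2$ because $\sigma\ge1$. It is positive on $Y\setminus\{0\}$.
Otherwise $\langle gv,e\rangle$ would vanish for $g\in K$, hence for $g\in K_\C$, and
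$[e]$ could not lie in the orbit closure.

Take an orthonormal basis $X_a$ of the Lie algebra of $K$, and put $Z_a=iX_a$. With
$t$ a complex variable, define
$$\Omega\varphi(v)=\sum_a\partial_t^2\,\varphi(\exp(tZ_a)v)\Big|_{t=0}\ ,\qquad
\Delta\varphi(v)=\sum_a\partial_t\partial_{\bar t}\,\varphi(\exp(tZ_a)v)\Big|_{t=0}\ .$$
Both operators are independent of the basis and commute with $K$ and with scalar
dilations. The Casimir operator $\Omega$ is holomorphic of order two. If $\varphi$ is
$K$-invariant, then $\varphi(\exp(tZ_a)v)$ depends only on $\operatorname{Re}t$, and
so
\begin{equation}\label{same}
\Omega\varphi=\bar\Omega\varphi=\Delta\varphi\ .
\end{equation}

Let $f_0(v)=\langle v,e\rangle$. Since $e$ generates an irreducible representation,
$\Omega f_0=c_1f_0$ with $c_1\ge0$. Choose the $Z_a$ to consist of a basis
corresponding to the torus, together with $(E_\theta+E_{-\theta})/\sqrt2$ and
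$i(E_\theta-E_{-\theta})/\sqrt2$ for each positive root $\theta$. Here
$E_{\pm\theta}$ are normalized root vectors which are adjoint to each other on $W$.
As $\langle E_{-\theta}v,e\rangle=\langle v,E_\theta e\rangle=0$, the two terms
belonging to each root cancel in the sum $\sum_a\langle Z_av,e\rangle^2$. This sum
is therefore $|\lambda|^2f_0(v)^2$. It follows that
$$\Omega f_0^\sigma=cf_0^\sigma\ ,\qquad
c=\sigma c_1+\sigma(\sigma-1)|\lambda|^2\ge0\ ,$$
for each local branch. Then $\Omega|f_0|^{2\sigma}=c|f_0|^{2\sigma}$ where
$f_0\ne0$, and by continuity everywhere. Averaging over $K$ gives $\Delta N_0=cN_0$.

Next comes a comparison principle. Suppose that $M$ is real, $K$-invariant and $C^2$
on $W\setminus\{0\}$, with $M(tv)=|t|^{2\sigma}M(v)$. Then
\begin{equation}\label{compare}
(\Delta-c)M\ge0\ \text{ on }Y\setminus\{0\}\quad\Longrightarrow\quad
\frac{M}{N_0}\le\frac{M(e)}{N_0(e)}\ \text{ on }Y\setminus\{0\}\ .
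\end{equation}
Indeed, $M/N_0$ is continuous on the compact set of lines in $Y$, so it attains a
maximum $A$ at some $[v]$. The function $\varphi(g)=(M-AN_0)(gv)$ on $K_\C$ is
non-positive, vanishes at the identity, and satisfies
$$\frac14\sum_a(Z_a^2+X_a^2)\varphi-c\varphi\ge0\ ,$$
where $Z_a$ and $X_a$ act as real right-invariant vector fields. These fields span
every tangent space, so the operator is elliptic. Since $c\ge0$ and $K_\C$ is
connected, Hopf's strong maximum principle \cite[Theorem 3.5]{GT} gives
$\varphi\equiv0$. Thus $M/N_0=A$ on the orbit of $[v]$, and by continuity also at
$[e]$. This proves \eqref{compare}.

For $\ep>0$ let
$$u(v)=\big|\big(f(v),\sqrt\ep\,v^{\otimes\ell}\big)\big|^p
=\big(|f(v)|^2+\ep|v|^{2\ell}\big)^{p/2}\ ,\qquad N(v)=\int_Ku(kv)\,dk\ .$$
Both $N$ and $N_1=(\Delta-c)N$ are smooth away from the origin, $K$-invariant and
homogeneous of degree $2\sigma$. Lemma~\ref{lem2} gives
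$(\Omega-c)(\bar\Omega-c)u\ge0$. Average over $K$ and use \eqref{same} twice to get
$(\Delta-c)N_1\ge0$.

Since $K_\C=KB$, every point of $K_\C e$ is a scalar multiple of a point of $Ke$. On
this orbit $N$ is therefore a constant multiple of $N_0$, and so $N_1(e)=0$. Now
\eqref{compare} with $M=N_1$ shows that $N_1\le0$ on $Y\setminus\{0\}$. This is the
hypothesis of \eqref{compare} for $M=-N$, and the conclusion is
$$N(v)\ge\frac{N(e)}{N_0(e)}\,N_0(v)\ .$$
By \eqref{dim}, $N_0(e)=1/d(\sigma\lambda)$. Let $\ep\to0$ to obtain \eqref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $W=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_m}$, and let $Y$ be the cone over
the Segre image of the product of the flag manifolds
$K[e_{\lambda_j}]=K_\C[e_{\lambda_j}]$, with $K_\C$ acting diagonally. Each factor
has exactly one $B$-fixed point. So the only $B$-stable line in $Y$ is spanned by
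$e=e_{\lambda_1}\otimes\cdots\otimes e_{\lambda_m}$.

Apply \eqref{orbit} with $f=\langle\,\cdot\,,\psi\rangle$ and
$v=k_1e_{\lambda_1}\otimes\cdots\otimes k_me_{\lambda_m}$, and integrate over
$k_1,\ldots,k_m$. The left-hand side becomes $\int_{K^m}|F|^p$. By \eqref{dim} the
last factor on the right becomes $\prod_jd(p\lambda_j/2)^{-1}$. This is
\eqref{cartan}, with equality for $\psi=e$.
\end{proof}

Since Theorem~\ref{thm2} allows real exponents, it can be differentiated at $p=2$.
Identify $V_\lambda$ with the component of the tensor product generated by $e$. For
a unit vector $\psi\in V_\lambda$, define the Wehrl entropies
\begin{gather*}
S(\psi)=-d(\lambda)\int_K|F(k,\ldots,k)|^2\ln|F(k,\ldots,k)|^2\,dk\ ,\\
S_\otimes(\psi)=-\prod_jd(\lambda_j)\int_{K^m}|F|^2\ln|F|^2\,dk_1\cdots dk_m\ .
\end{gather*}

\begin{cor}
For every unit vector $\psi\in V_\lambda$,
\begin{equation}\label{entropy}
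S(\psi)-S(e)\ge S_\otimes(\psi)-S_\otimes(e)\ .
\end{equation}
\end{cor}

\begin{proof}
Divide each side of \eqref{cartan} by its value for $e$. By Schur orthogonality both
quotients equal one at $p=2$. Their derivatives with respect to $p/2$ at that point
are $S(e)-S(\psi)$ and $S_\otimes(e)-S_\otimes(\psi)$.
\end{proof}

\begin{rems}
(1)~Let $K=SU(N)$ and $V_{\lambda_j}=\C^N$ for all $j$. The joint entropy
$S_\otimes(\psi)$ is at least the sum of the entropies of each variable conditioned
on all the others. That sum is $S_\otimes(e)$, because $K$ is transitive on unit
vectors of $\C^N$. So \eqref{entropy} adds a non-negative remainder to the
Lieb-Solovej entropy inequality for symmetric representations \cite{LS14},
\cite{LS16}.
(2)~The range of $p$ in Theorem~\ref{thm2} cannot be enlarged in general. For
$K=SU(2)$ and the symmetric tensor of weight zero in $\C^2\otimes\C^2$, the ratio of
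the two sides of \eqref{cartan} is $p\,{\rm B}(p/2,1/2)/(p+2)$. The same ratio occurs
for $z_1+z_2$ on the bidisc, and it exceeds one for $0<p<2$ (\cite{BBHOP},
\cite{BGOS}).
(3)~Three questions are not answered here: the exact norm of $D$ for $p<2$, the full
set of extremals in Theorem~\ref{thm2}, and the analogue of Theorem~\ref{thm1} for
irreducible bounded symmetric domains of higher rank.
\end{rems}

\section*{Acknowledgements}

The idea of passing from $p=2$ to $p>2$ through the positivity of $L\bar L|f|^p$ is
due to the authors of \cite{BGOS}, as is the plan of identifying extremals by showing
that they have no zeros.

\end{document}
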